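\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.8cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\half}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PF}{\mathcal{Z}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Configurations of random-cluster interfaces]{Configurations of critical random-cluster interfaces and multiple SLE for $1\le q\le 4$}
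\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical random-cluster model on $\Z^2$ with cluster weight $q\in[1,4]$ in a simply connected domain with $2N$ marked boundary points and alternating wired and free boundary conditions. We show that the interfaces, conditioned on any internal arc configuration, converge to multiple SLE, which for $N=2$ is described by hypergeometric SLE. We also find the limiting probability of each configuration. The domains are only required to converge in the Carath\'eodory sense. The one input on conformal invariance is the recently announced convergence of a single interface in Jordan domains.
\end{abstract}
\maketitle

\section{Introduction}

Schramm's SLE \cite{Sch00} is the conformally invariant law of one interface between two boundary points. When the boundary conditions change at $2N$ points, there are $N$ interfaces, and they can pair the points in several ways. Both the law of the curves and the probabilities of the pairings were predicted in terms of SLE partition functions \cite{BBK,Dub,FSKZ}.

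For the FK Ising model, $q=2$, these predictions are theorems. Kemppainen and Smirnov \cite{KS-h} showed that with four marked points the conditioned interface converges to hypergeometric SLE$(16/3)$; see also \cite{Wu}. The conditional law for general $N$ was found by Beffara, Peltola and Wu \cite{BPW}, and the probabilities of the pairings by Chelkak and Smirnov \cite{CS}, Izyurov \cite{Izy}, and Feng, Peltola and Wu \cite{FPW}. The paper \cite{FPW} states the corresponding conjectures for $q\in[1,4)$. Both \cite{BPW} and \cite{FPW} anticipate that the case of general $q$ should follow once convergence of interfaces is available. For conformal loop ensembles, the four-point probabilities were computed by Miller and Werner \cite{MW}.

A recent preprint \cite{OAI} establishes the convergence of one interface for every $q\in[1,4]$, in Jordan domains whose boundaries are approximated uniformly. For $q<4$ its proof also gives a formula for the connection probability with four marked points, which we do not use. For $q=4$ and free boundary conditions, convergence of the loops to CLE$(4)$ under Carath\'eodory convergence is proved in \cite{ADHLM}.

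In this paper we extend the theorem of \cite{KS-h} to all $q\in[1,4]$, all $N$, all pairings and all simply connected domains, and we determine the probabilities of the pairings. Two difficulties have to be overcome. The domains cut out by interfaces are rough and may have two-sided boundaries, so the result of \cite{OAI} does not apply to them directly. Also, at $q=4$ the crossing estimates up to the boundary of \cite{DMT} are not available. We use only crossing estimates for annuli.

\subsection{The random-cluster model in a discrete polygon}

Throughout, $q\in[1,4]$ is fixed and
\[
\kappa=\frac{4\pi}{\arccos(-\sqrt q/2)}\in[4,6],\qquad h=\frac{6-\kappa}{2\kappa}.
\]
A \emph{discrete polygon} of mesh $\delta$ is a bounded simply connected domain $\Omega$ whose boundary consists alternately of $N$ paths of $\delta\Z^2$, the \emph{wired arcs}, and $N$ paths of the dual lattice, the \emph{free arcs}. Consecutive arcs are joined by a segment from a vertex to a nearest dual vertex. The boundary is read as a circle of prime ends, so it may touch itself or contain slits. The midpoints of the joining segments are the marked points $x_1,\dots,x_{2N}$, in counterclockwise order, and $(x_1x_2)$ is wired. If $N=1$ we speak of a \emph{Dobrushin domain}.

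Each edge with midpoint in $\Omega$ is open or closed, and a \emph{dual path} is a path of dual edges crossing closed edges. The curves separating primal from dual clusters are closed loops and $N$ \emph{interfaces}. The interfaces pair the marked points according to a planar link pattern $\A$, the \emph{internal arc configuration}. Let $\P=\P_\Omega$ be the probability measure with weights
\[
\sqrt q^{\;\#\text{closed loops}} .
\]
For a link pattern $\beta$ drawn outside $\Omega$, let $\ell(\alpha,\beta)$ be the number of loops formed by $\alpha$ and $\beta$, and let $\P^\beta$ be $\P$ weighted by $\sqrt q^{\,\ell(\A,\beta)}$. This is the critical random-cluster measure in which the wired arcs are wired together as $\beta$ prescribes. The densities between $\P$ and $\P^\beta$ are bounded in terms of $N$ and $q$, and the law given $\A=\alpha$ is the same for all these measures.

\subsection{Setting and notation for the scaling limit}

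Let $\Omega\ne\C$ be a simply connected domain with distinct prime ends $x_1,\dots,x_{2N}$, and let $\varphi:\Omega\to\D$ be conformal. Discrete polygons $\Omega_n$ of mesh $\delta_n\to0$ \emph{converge} to $(\Omega;x_1,\dots,x_{2N})$ if there are conformal maps $\varphi_n:\Omega_n\to\D$ such that $\varphi_n^{-1}\to\varphi^{-1}$ locally uniformly and $\varphi_n(x_j^n)\to\varphi(x_j)$ for all $j$. We write $\P_n=\P_{\Omega_n}$.

As in \cite{KS-h,FPW}, interfaces are compared after the conformal transformation. That is, we consider their images under $\varphi_n$, in the uniform metric on curves modulo increasing reparametrization. If $\varphi_n^{-1}\to\varphi^{-1}$ uniformly, convergence of the images implies convergence of the curves themselves.

\subsection{Multiple and hypergeometric SLE}\label{ssec:sle}

We use the following known facts.

\smallskip
\noindent(S1) For each link pattern $\alpha$ there is a unique law $\nu_\alpha$ on $N$ curves joining the points as in $\alpha$ with the following property. Given the other curves, each curve is a chordal SLE$(\kappa)$ in the component of their complement that contains neighbourhoods of its endpoints \cite{BPW,Zhan}. This is \emph{multiple SLE$(\kappa)$}. Orientations of the curves play no role, by reversibility.

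\smallskip
\noindent(S2) The \emph{pure partition functions} $\PF_\alpha>0$ are conformally covariant with exponent $h$ at each marked point, and $\PF_{\{1,2\}}=|x_2-x_1|^{-2h}$ in $\half$. For any link $l\in\alpha$, the law of the corresponding curve $\eta$ under $\nu_\alpha$ has density
\begin{equation}\label{eq:cascade}
\PF_l(\Omega)\,\PF_{\alpha\setminus l}(\Omega\setminus\eta)/\PF_\alpha(\Omega)
\end{equation}
with respect to chordal SLE$(\kappa)$ \cite{Wu,Zhan}. The middle factor is a product over components, and it vanishes if $\eta$ separates two linked points. Ratios $\PF_\alpha/\PF_{\alpha'}$ are conformally invariant, so they are defined in every domain.

\smallskip
\noindent(S3) Let $N=2$ and $x_1<\dots<x_4$ in $\partial\half$. Put $F={}_2F_1(\frac4\kappa,1-\frac4\kappa;\frac8\kappa;\cdot)$. Then
\begin{equation}\label{eq:R}
R:=\frac{\PF_{\{14,23\}}}{\PF_{\{12,34\}}}=\Big(\frac{u}{1-u}\Big)^{\frac8\kappa-1}\frac{F(u)}{F(1-u)},\qquad u=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)} .
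\end{equation}
Under $\nu_\alpha$, until it disconnects marked points, the curve from $x_j$ is the Loewner evolution with diffusivity $\kappa$ and drift $\kappa\,\partial_j\log\PF_\alpha$ \cite{Wu}. For the curve from $U_0$ to $\infty$, with the other two points at $V_0<W_0$ to its right, this is the \emph{hypergeometric SLE$(\kappa)$}:
\begin{equation}\label{eq:hsle}
\de U_t=\sqrt\kappa\,\de B_t+\Big(-\frac2{X_t}+\frac2{X_t+Y_t}-\kappa\,\frac{F'(u_t)}{F(u_t)}\,\frac{1-u_t}{X_t+Y_t}\Big)\de t .
\end{equation}
Here $V_t,W_t$ follow the Loewner flow, $X_t=V_t-U_t$, $Y_t=W_t-V_t$ and $u_t=X_t/(X_t+Y_t)$.

\smallskip
\noindent(S4) Chordal SLE$(\kappa)$ in $\half$ from $0$ to $\infty$ leaves $z$ on its right with probability
\begin{equation}\label{eq:schramm}
S(\cot\arg z),\qquad S(v)=c_\kappa\int_{-\infty}^v(1+s^2)^{-4/\kappa}\,\de s,\quad S(+\infty)=1
\end{equation}
\cite{Sch01}. With positive probability it stays in any given tube joining its endpoints \cite[Lemma 3.6]{BPW}. Given a simple arc from its starting point into the domain, with positive probability it comes within $r$ of the end of the arc before leaving the $r$-neighbourhood of the arc \cite[Lemma 2.3]{MWu}.

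\subsection{The main result}

Our input is the following statement.

\begin{theoremA}[{\cite[Theorem 1.1(i)]{OAI}}]
Let $q\in[1,4]$, and let $D$ be a bounded Jordan domain with two distinct marked boundary points. Let $D_n$ be bounded by simple cycles of $\delta_n\Z^2$ with two marked vertices. Suppose that the marked boundaries, suitably parametrized, converge uniformly to that of $D$. Wire one boundary arc of $D_n$ and leave the other free. Then the interface converges in law to chordal SLE$(\kappa)$ in $D$, uniformly modulo reparametrization.
\end{theoremA}

For $q=2$ this is contained in \cite{CDHKS}. For the other values we rely on the preprint \cite{OAI} and do not reprove it. For each $q$, we deduce the next theorem from Theorem A for that $q$, and use nothing else from \cite{OAI}.

\begin{theorem}\label{thm:main}
Let $q\in[1,4]$ and $N\ge1$, and let discrete polygons $\Omega_n$ converge to $(\Omega;x_1,\dots,x_{2N})$. For every link pattern $\alpha$ the following hold.
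\begin{enumerate}
\item[(i)] The joint law of the interfaces, conditioned on $\A=\alpha$, converges to the multiple SLE$(\kappa)$ law $\nu_\alpha$.
\item[(ii)] For every exterior link pattern $\beta$,
\[
\P_n[\A=\alpha]\to\frac{\PF_\alpha}{\sum_{\alpha'}\PF_{\alpha'}},\qquad
\P_n^\beta[\A=\alpha]\to\frac{\sqrt q^{\,\ell(\alpha,\beta)}\PF_\alpha}{\sum_{\alpha'}\sqrt q^{\,\ell(\alpha',\beta)}\PF_{\alpha'}} .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
For every $q\in[1,4]$, with wired--free--wired--free boundary conditions, the interface from $x_1$ conditioned to end at $x_4$ converges to the hypergeometric SLE$(\kappa)$ of \eqref{eq:hsle}. Given this curve, the limit of the second interface is a chordal SLE$(\kappa)$ in the remaining domain.
\end{corollary}

By (i) and (ii), the unconditioned interfaces converge to an explicit mixture of the laws $\nu_\alpha$. For $q<4$, the last denominator in (ii) is the Coulomb gas integral of \cite{FPW}, by \cite{FLPW}. So the theorem confirms the predictions of \cite[Section 1.2]{FPW}, and it includes the endpoint $q=4$.

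Section~\ref{sec:cross} collects crossing estimates. Section~\ref{sec:one}, the main step, proves the case $N=1$ in arbitrary domains. Section~\ref{sec:cond} proves (i) by identifying the limit through (S1), which is the strategy of \cite{BPW}. Section~\ref{sec:prob} proves (ii).

\section{Crossing estimates}\label{sec:cross}

In this section the measure is $\P^\beta$, for any $\beta$. We use the FKG inequality, the domain Markov property and the comparison of boundary conditions freely. Every statement has a dual version, with open and closed, and wired and free, exchanged.

We often identify a subset of $\Omega_n$ with its image in $\D$. By Beurling's estimate, connected sets of lattice size have images of diameter $o(1)$, uniformly. So sets and curves drawn in $\D$ can be replaced by lattice approximations, and we do this without comment. To \emph{open} a set means to condition the edges of the faces meeting it to be open. A \emph{half-annulus} is a set $\{r<|w-w_0|<R\}\cap\D$ with $|w_0|=1$. A part $H$ of an annulus or half-annulus has \emph{wired sides} if, apart from the two circles, it is bounded only by wired arcs and by edges already known to be open.

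\begin{lemma}\label{lem:ann}
There is a function $\epsilon$, depending only on $q$, with $\epsilon(0+)=0$ and the following property. Consider a round annulus in the plane with radii $\delta\le r<R$, or, for small mesh, a round annulus or half-annulus in $\D$. Let $H$ be a part of it that lies in $\Omega$ and has wired sides. Given the edges outside $H$, a dual path in $H$ joins the two circles with probability at most $\epsilon(r/R)$.
\end{lemma}

\begin{proof}
In the first case, the dual configuration in $H$ is dominated by the one in the full annulus with dual-wired boundary. By \cite{DST}, an annulus of ratio $2$ contains an open circuit with probability at least $c>0$ under any boundary conditions. Apply this at successive scales.

An annulus in $\D$ reduces to the first case by Koebe's theorem. A half-annulus corresponds to a quadrilateral of large extremal length. By the proof of \cite[Proposition 2.6]{KS-c}, every crossing of it contains a crossing of a fixed round annulus of large ratio, within a part that does not meet the two ends of the quadrilateral. So the first case applies again.
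\end{proof}

\begin{lemma}\label{lem:tight}
Consider an annulus in $\D$, or a half-annulus with no marked point on its sides, such that $\epsilon(r/R)\le\frac12$. The number of dual clusters of the restricted configuration that cross it has a uniform exponential tail. Consequently, for a convergent sequence of polygons, the interfaces are tight.
\end{lemma}

\begin{proof}
First reveal the dual clusters attached to free sides; there are at most two. Then reveal the dual clusters of the inner circle one at a time. The unexplored part always has wired sides. So a further crossing cluster exists with conditional probability at most $\frac12$.

Each crossing by an interface runs along a crossing dual cluster, and each cluster is used at most twice. Given $\eps>0$, cover $\overline\D$ by finitely many discs, each surrounded by such an annulus or half-annulus of diameter less than $\eps$. It follows that the number of disjoint subarcs of diameter at least $\eps$ is tight. This implies tightness of the curves \cite{AB}.
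\end{proof}

\begin{lemma}\label{lem:shield}
Let $K$ be a set of dual vertices containing the free arcs, and let $\CC$ be the union of the dual clusters that meet $K$. Opening a set of edges $A$ changes the law of $\CC$, in total variation, by at most the probability that $\CC$ crosses an edge of $A$.
\end{lemma}

\begin{proof}
Let $C$ be a possible value of $\CC$ that crosses no edge of $A$. Given $\CC=C$, the undetermined edges have the same law as they would if all other edges were open. By the FKG inequality, $\P^\beta[A\text{ open}\mid\CC=C]\ge\P^\beta[A\text{ open}]$. Hence $\P^\beta[\CC=C\mid A\text{ open}]\ge\P^\beta[\CC=C]$ for all such $C$.
\end{proof}

The set $\CC$ determines the interfaces and the states of all edges adjacent to $K$. We call the bound of Lemma~\ref{lem:shield} the \emph{cost} of opening $A$. The next lemma says that dual paths do not go deep into any of many fjords. It is close in spirit to the fjord estimate of Karrila \cite{Kar}.

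\begin{lemma}\label{lem:fjord}
For $M,\theta,\eps>0$ there is $s>0$ such that the following holds for small mesh. Let $\Omega\subset B(0,M)$. Let $\sigma_1,\dots,\sigma_m$ be crosscuts of Euclidean diameter at most $s$ that cut off disjoint pieces $V_1,\dots,V_m$, otherwise bounded by wired arcs. Then, with probability at least $1-\eps$, no $V_j$ contains a dual path from $\sigma_j$ to Euclidean distance $\theta$ from $\sigma_j$. The number $s$ does not depend on $m$.
\end{lemma}

\begin{proof}
Pick $y_j\in\sigma_j$ and reveal the edges of $V_j\setminus B(y_j,\theta/2)$ for all $j$. Call $j$ \emph{active} if these edges contain a dual path of diameter at least $\theta/4$. A path as in the statement requires an active $j$ and a dual crossing in $V_j$ between the circles of radii $s$ and $\theta/2$ around $y_j$. By Lemma~\ref{lem:ann}, its probability is at most $\epsilon(2s/\theta)$ times the expected number of active indices.

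To bound this number, cover $B(0,M)$ by finitely many small discs, each surrounded by an annulus of diameter $\theta/10$ whose ratio gives $\epsilon\le\frac12$. If $j$ is active, then one of these annuli, disjoint from $\sigma_j$, has a dual crossing in $V_j$. Fix an annulus and inspect in turn its intersections with the pieces whose crosscuts it avoids. The union of the intersections not yet inspected has wired sides. So it contains a dual crossing with conditional probability at most $\frac12$. Hence the expected number of active indices is bounded in terms of $M$, $\theta$ and $q$.
\end{proof}

\section{Scaling limit of one interface in an arbitrary domain}\label{sec:one}

In this section $N=1$. For a dual vertex $z_n$, let $L$ be the event that $z_n$ lies on the wired side of the interface. Equivalently, some open path with both ends on the wired arc, closed up along that arc, winds around $z_n$. In particular, $L$ is increasing.

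Let $S(\Omega,z)$ be the corresponding probability for SLE$(\kappa)$. By \eqref{eq:schramm}, it is a continuous increasing function of the harmonic measure of the wired arc seen from $z$.

\begin{proposition}\label{prop:obs}
If Dobrushin domains $\Omega_n$ converge to $\Omega$ and $z_n\to z\in\Omega$, then $\P_n[L]\to S(\Omega,z)$.
\end{proposition}

For a lower bound on $\P_n[L]$ we would like to move the wired arc outwards and apply Theorem A. This is impossible in the plane if $\Omega$ lies on both sides of its boundary. We therefore move finitely many pieces of the boundary separately and let them overlap. We then pull each piece back by means of the following lemma.

\subsection{Moving a wired boundary}

Let $O_k^-\subset O_k^+$, $k\ge1$, be Jordan domains with a common piecewise smooth boundary arc $\sigma$. Suppose that they all coincide in a fixed neighbourhood of $\sigma$, and that both sequences converge to the same domain $O$ in the Carath\'eodory sense. Approximate them as in Theorem A by $O_{k,n}^-\subset O^+_{k,n}$, identically near $\sigma$, with $\sigma$ free and the rest of the boundary wired.

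Let $A$ be the set of edges of $O^+_{k,n}$ that are not edges of $O^-_{k,n}$. Let $\psi^0$ be the probability in $O^+_{k,n}$ that $A$ is open. Let $\psi^1\ge\psi^0$ be the same probability when the whole boundary, including $\sigma$, is wired.

\begin{lemma}\label{lem:ratio}
$\displaystyle\lim_{k\to\infty}\limsup_{n\to\infty}\psi^1/\psi^0=1$.
\end{lemma}

\begin{proof}
Write $\P^\pm$ for the measures in $O^\pm_{k,n}$, so that $\P^-$ is $\P^+$ conditioned on $A$ being open. For a curve $\eta$ put $\chi(\eta)=(r-\max_t\dist(\eta(t),\sigma))_+$, where $r$ is so small that the domains coincide within distance $2r$ of $\sigma$.

If the interface $\eta$ has $\chi(\eta)>0$, then $A$ lies on its wired side. Given $\eta$, the configuration there is that of a wired subdomain of $O^+_{k,n}$. Thus $\P^+[A\text{ open}\mid\eta]\ge\psi^1$, and Bayes' formula gives
\[
\E^-[\chi]\ge(\psi^1/\psi^0)\,\E^+[\chi].
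\]
By Theorem A, $\E^\pm[\chi]$ converges as $n\to\infty$ to the expectation of $\chi$ for SLE$(\kappa)$ in $O_k^\pm$. As $k\to\infty$, the uniformizing maps converge uniformly near $\sigma$, where the domains coincide. So both expectations tend to the one in $O$, which is positive by (S4).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:obs}}

It suffices to prove
\begin{equation}\label{eq:liminf}
\liminf_n\P_n[L]\ge S(\Omega,z).
\end{equation}
Indeed, the dual statement bounds from below the probability that a primal vertex next to $z_n$ lies on the free side. The interface passes between these two vertices with probability $o(1)$, by Lemma~\ref{lem:ann}.

We may pass to subsequences at will. Fix $\eps>0$, normalize $\varphi(z)=0$, and write $f=\varphi^{-1}$.

\subsubsection*{Step 1: a regular free arc}
Near each end of the wired arc, choose a point of that arc and open a half-disc of $\D$ around it. By Lemmas~\ref{lem:ann} and~\ref{lem:shield}, the cost is at most $\eps$ if the radii are small. Next close a dual path along a smooth arc that joins the two half-discs and runs close to the free arc, and close a dual path from it to the free arc. This can only decrease the probability of $L$, and it leaves a Dobrushin domain containing $z_n$. Finally open everything outside a large box. The cost is again at most $\eps$, since the distant boundary is now wired.

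These operations can be arranged to change the harmonic measure of the wired arc arbitrarily little. It is therefore enough to prove \eqref{eq:liminf} under two extra assumptions. First, the $\Omega_n$ are uniformly bounded. Second, in a neighbourhood of the closed free arc, $\Omega$ is one side of a piecewise smooth arc which $\partial\Omega_n$ approximates uniformly. We call this part of the boundary \emph{regular}.

\subsubsection*{Step 2: an event that does not involve the rough boundary}
Fix a smooth crosscut $\Gamma'$ of $\D$ with its ends on the two regular parts of the wired arc. Choose it to separate $0$ and the free arc from the rest of the wired arc. Let $\Gamma$ be a second such crosscut behind $\Gamma'$, with fixed ends, lying within distance $t$ of the wired arc. For small $t$ we have $\dist(\Gamma,\Gamma')\ge r_1$, with $r_1>0$ independent of $t$.

Let $\Omega_{n,t}$ be the part of $\Omega_n$ in front of $\Gamma$. Let $L_t$ be the event that $L$ occurs once all edges behind $\Gamma$ are made open. It is increasing, contains $L$, and depends only on the edges of $\Omega_{n,t}$. We claim that for small $t$ and large $n$,
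\begin{equation}\label{eq:fence}
\P_n[L_t\setminus L]\le\eps .
\end{equation}

We use Kesten's fence argument \cite{Kes}. Let $\Sigma$ be the strip between $\Gamma'$ and $\Gamma$. Consider the open clusters of the configuration in $\Sigma$ that join $\Gamma'$ to $\Gamma$. Their expected number is bounded uniformly in $t$, by the dual form of Lemma~\ref{lem:tight} applied along a fixed curve in the middle of $\Sigma$.

Explore $\Sigma$ from the left until the leftmost crossing $\lambda$ of the $k$th such cluster is found. Join the end of $\lambda$ on $\Gamma$ to the nearest point $y\in\partial\D$ by a segment. The region behind $\Gamma'$ to the right of $\lambda$ and this segment is unexplored. Its intersection with the half-annulus around $y$ of radii $2t$ and $r_1/2$ has wired sides. Unless a dual path crosses it, an open path in it joins $\lambda$ to the wired arc. By Lemma~\ref{lem:ann} and a sum over $k$, the following has probability at least $1-C\epsilon(4t/r_1)$: every open path from $\Gamma'$ to $\Gamma$ in $\Sigma$ is connected to the wired arc behind $\Gamma'$.

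Suppose that this holds, and take an open path realizing $L_t$. Since it winds around $z_n$, it meets $\Gamma'$. If it starts on $\Gamma$, replace its part before the first visit to $\Gamma'$ by an open path from the wired arc that lies behind $\Gamma'$. Do the same at the other end. The region behind $\Gamma'$ is simply connected and does not contain $z_n$, so the winding is unchanged and $L$ occurs. This proves \eqref{eq:fence}.

From now on $t$ is fixed. We apply Lemma~\ref{lem:shield} with $K$ consisting of the free arc and the dual vertices of $\Omega_{n,t}$. Thus a cost bounds the change in the probability of $L_t$.

\subsubsection*{Step 3: cutting the rough boundary into small pieces}
We need a standard consequence of the length--area estimate \cite{Pom}. Let $g$ map $\D$ conformally onto a bounded domain $V$, and let $s>0$. A thin enough collar of $\partial\D$ can be cut by radial segments into boxes so that $g$ maps the three inner sides of each box onto a crosscut of diameter at most $s$. The radial segments can be chosen so that their images end at distinct points.

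If $V_n\to V$, stop the images of these segments shortly before their ends and join them to the nearest points of $\partial V_n$. This gives the following statement.

\smallskip
\noindent(G) For large $n$ there are crosscuts of $V_n$, of diameter at most $2s$, that cut off disjoint pieces and leave a remainder within distance $2s$ of $V$.
\smallskip

Let $d>0$ be the Euclidean distance from the region behind $\Gamma$ to the union of $\{z\}$ and the free arc. Put $\theta=d/10$, and let $s$ be small. Apply the length--area estimate to $f$. It gives points $w_0,\dots,w_m$, in order, on the wired arc behind $\Gamma$, such that $w_0$ and $w_m$ lie on the two regular parts. Consecutive points are joined behind $\Gamma$ by crosscuts whose images have diameter at most $s/2$.

Open half-discs $\Delta_j$ around the points $w_j$, so small that the total cost is at most $\eps$. Perturb the crosscuts slightly to obtain disjoint smooth arcs $\sigma_j$ from $\partial\Delta_{j-1}$ to $\partial\Delta_j$, compactly contained in $\Omega$, of Euclidean diameter at most $s$. The remaining domain consists of a \emph{core} and $m$ pieces behind the arcs $\sigma_j$. The core contains $\Omega_{n,t}$, and it converges uniformly to a Jordan domain with piecewise smooth boundary.

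Intersect the $j$th piece with a square of side $4\theta$ centred on $\sigma_j$. Let $V_{n,j}$ be the component adjacent to $\sigma_j$, and open the rest of the piece. By Lemma~\ref{lem:fjord}, the total cost is at most $\eps$ if $s$ was chosen small enough. Along a subsequence, each $V_{n,j}$ converges in the Carath\'eodory sense to a domain $V_j\subset\Omega$ adjacent to $\sigma_j$.

\subsubsection*{Step 4: outer and inner Jordan approximations of the pieces}
Let $F_j$ be the union of $\overline{V_j}$ and the bounded components of its complement. Let $O_j$ be the component of the interior of $F_j$ that contains $V_j$.

The piece behind $\sigma_j$ is cut off by a single crosscut of $\Omega$, made of $\sigma_j$ and arcs of $\partial\Delta_{j-1}$ and $\partial\Delta_j$. The other side of this crosscut is a connected open set disjoint from $\overline{V_j}$. It contains $z$, which is outside the convex hull of $V_j$. So this side is disjoint from $F_j$. It contains the core, the half-discs and all $V_i$ with $i\ne j$.

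It follows that $O_j$ is disjoint from the core and coincides with $V_j$ near $\sigma_j$. Also, for $i\neq j$ the open set $V_i$ misses $F_j$, so $O_j$ misses $\overline{V_i}$. As $O_j$ is connected and contains $V_j$, which misses $F_i$, it misses $F_i$. Thus \emph{the domains $O_j$ are pairwise disjoint}.

Let $\tilde\sigma_j$ be the boundary arc of $V_j$ obtained by prolonging $\sigma_j$ a little along the two half-circles. Choose Jordan domains $O^-_{j,k}$ that have $\tilde\sigma_j$ in their boundary, have closures in $O_j\cup\tilde\sigma_j$, and increase to $O_j$. Choose Jordan domains $O^+_{j,k}$ that have $\tilde\sigma_j$ in their boundary and decrease to $F_j\setminus\tilde\sigma_j$. To construct them, uniformize the exterior of $F_j$ and complete $\tilde\sigma_j$ by crosscuts approaching the rest of the circle. By the kernel theorem, both sequences converge to $O_j$.

Fix $k$ so large that Lemma~\ref{lem:ratio} gives $(\psi^1/\psi^0)^m\le1+\eps$ for every $j$ and all large $n$. We drop $k$ from the notation. Take lattice approximations $O^\pm_{n,j}$ that agree with $V_{n,j}$ along $\tilde\sigma_j$, in such a way that $V_{n,j}\setminus O^+_{n,j}$ stays at a positive distance from $\overline{V_j}$.

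Now open $V_{n,j}\setminus O^+_{n,j}$. The cost tends to $0$ as $n\to\infty$. To see this, apply (G) to $V_{n,j}\to V_j$ with an arbitrarily small diameter. The pieces that touch $\sigma_j$ are small, because the boundary converges uniformly there. Lemma~\ref{lem:fjord} applies to all the other pieces.

\subsubsection*{Step 5: comparison}
Let $G_n^+$ be the graph obtained by gluing the $O^+_{n,j}$ to the core along the arcs $\sigma_j$. It is an abstract planar graph, in which different $O^+_{n,j}$ are kept disjoint even where they overlap in $\C$. Give it the same free arc as before, and wire the rest of its boundary. The domain reached in Step 4 arises from $G_n^+$ by opening edges. Since $L_t$ is increasing, for large $n$,
\[
\P_n[L_t]\ge\P_{G_n^+}[L_t]-3\eps .
\]

Next open $O^+_{n,j}\setminus O^-_{n,j}$ for $j=1,\dots,m$ in turn. Given any configuration outside $O^+_{n,j}$, the probability that this set is open lies between $\psi^0$ and $\psi^1$. So these $m$ operations multiply the probability of $L_t$ by at most $1+\eps$.

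The result is the core together with the $O^-_{n,j}$. By the disjointness in Step 4, this is a domain $\Omega_n^-$ \emph{in the plane}, and it approximates a Jordan domain $\Omega^-$ uniformly. By Theorem A,
\[
\P_{G_n^+}[L_t]\ge\P_{\Omega_n^-}[L_t]-\eps\ge\P_{\Omega_n^-}[L]-\eps\longrightarrow S(\Omega^-,z)-\eps .
\]

It remains to compare harmonic measures. A Brownian motion from $z$ that leaves $\Omega^-$ through the free arc either stays in the core, which lies in $\Omega$, or first hits some $\sigma_j$. In the second case it is then within $s$ of $\partial\Omega^-$ and at distance at least $d$ from the free arc. By Beurling's estimate, this case has probability at most $C\sqrt{s/d}$. Hence $S(\Omega^-,z)\ge S(\Omega,z)-\eps$ if $s$ was chosen small enough.

Together with \eqref{eq:fence}, this gives $\liminf\P_n[L]\ge S(\Omega,z)-6\eps$, and \eqref{eq:liminf} follows. \qed

\subsection{The driving process}

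\begin{proposition}\label{prop:one}
Theorem~\ref{thm:main} holds for $N=1$.
\end{proposition}

\begin{proof}
We follow the martingale method of \cite{CDHKS}, with $L$ as the observable. By Lemma~\ref{lem:ann}, the interfaces satisfy the crossing condition of \cite{KS-c}; see also \cite{DST}. By \cite[Theorem 1.5 and Corollary 1.7]{KS-c}, along a subsequence their conformal images converge jointly with their driving processes. The limit is a Loewner curve with a continuous driving process $U$, and $\sup_{t\le T}|U_t|$ has exponential moments.

Work in $\half$, with the curve from $0$ to $\infty$ and the wired arc on the right. Fix $T$ and a point $\zeta$ with $\operatorname{Im}\zeta>3\sqrt T$, so that $\zeta$ stays away from the hull up to time $T$. Consider the event $L$ for a dual vertex whose image tends to $\zeta$. Its conditional probability given an initial part of the interface is a martingale, and it equals the probability of $L$ in the slit domain.

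By compactness in the Carath\'eodory topology, the convergence in Proposition~\ref{prop:obs} is uniform over the slit domains with $t\le T$ and driving process bounded by a given constant. Therefore
\[
M_t=S\big(\cot\arg(g_t(\zeta)-U_t)\big),\qquad t\le T,
\]
is a martingale for the limit, where $g_t$ are the Loewner maps. Take $\zeta=(1+\ii)y$ with $y\to\infty$. Then $\cot\arg(g_t(\zeta)-U_t)=1-U_t/y+2t/y^2+O(y^{-3})$, and $S''(1)=-\frac4\kappa S'(1)$. Hence
\[
M_t=S(1)-S'(1)\,\frac{U_t}{y}-\frac{2S'(1)}{\kappa}\,\frac{U_t^2-\kappa t}{y^2}+O(y^{-3}).
\]
The error bound holds in $L^1$ by the moment estimate. So $U_t$ and $U_t^2-\kappa t$ are martingales, and $U=\sqrt\kappa B$ by L\'evy's theorem.
\end{proof}

\section{Scaling limit of the conditioned interfaces}\label{sec:cond}

We prove by induction on $N$ that $\liminf\P_n[\A=\alpha]>0$ and that (i) holds. The case $N=1$ is Proposition~\ref{prop:one}. Let $N\ge2$.

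Call a link \emph{short} if it joins cyclically consecutive points. Every pattern has at least two short links. Fix a short link $l\in\alpha$. By duality we may assume that the boundary arc $I$ between its ends is wired. Let $\eta_n$ be the interface starting at one end of $I$. All distances in this section are measured in $\D$.

\subsection{The arc configuration has positive probability}

Fix a small $r>0$. Cover the curve $\{\dist(\cdot,I)=r\}$ by finitely many small discs. Surround each by a small annulus, or by a half-annulus based on a free arc. By the dual form of Lemma~\ref{lem:ann} and the FKG inequality, with probability bounded below none of these is crossed by an open path.

On this event $\eta_n$ ends at the other end of $I$ and stays within $2r$ of $I$. It leaves a polygon with $2N-2$ marked points, and every sequence of such polygons has a convergent subsequence. By induction, $\alpha\setminus l$ has conditional probability bounded below. Hence $\liminf\P_n[\A=\alpha]>0$.

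By Lemma~\ref{lem:tight}, the conditioned laws are now tight. We pass to a convergent subsequence and denote by $\eta$ the limit of $\eta_n$.

\subsection{The limit curve does not block the other links}

Consider the face of $\alpha$ adjacent to $l$ on the side away from $I$. It is bounded by $l$, by some free arcs, and by further links $l_1,\dots,l_k$. Let $J_i$ be the closed boundary arc between the ends of $l_i$ that does not contain $I$. The set $J=\bigcup J_i$ contains the other marked points and all wired arcs except $I$.

\begin{lemma}\label{lem:pinch}
Almost surely $\eta\cap J=\emptyset$.
\end{lemma}

\begin{proof}
Since $\P_n[\A=\alpha]$ is bounded below, it is enough to estimate unconditioned probabilities.

Let $x$ be a marked point, and let $r_0$ be small and fixed. Reveal the interface from $x$ until it leaves $B(x,r_0)$. It splits the half-annulus around $x$ of radii $r$ and $r_0$ into a part with wired sides and a part with free sides. Any other interface that enters $B(x,r)$ produces both an open and a dual crossing of one of these parts. This has probability at most $C\epsilon(r/r_0)$. So we may assume that $\eta_n$ stays at distance $r$ from the marked points in $J$.

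Now let $\eps\ll r$, and stop $\eta_n$ when it first comes within $\eps$ of $J$. Join its tip by a segment to the nearest point $y$ of $J$, say $y\in J_i$. The stopped curve and the segment form a crosscut that separates the ends of $l_i$. On $\{\A=\alpha\}$, the interface $l_i$ must cross the segment. It therefore crosses the half-annulus around $y$ of radii $2\eps$ and $r/2$ on \emph{both} sides of the crosscut.

The boundary near $y$ is of a single type, while the two sides of $\eta_n$ are of opposite types. So on one side of the crosscut the half-annulus has only wired sides or only free sides. By Lemma~\ref{lem:ann}, the conditional probability of the crossing is at most $C\epsilon(4\eps/r)$. Let $\eps\to0$ and then $r\to0$.
\end{proof}

\subsection{The law of the other curves}

By Lemma~\ref{lem:pinch}, each $J_i$ lies on the boundary of one component of $\D\setminus\eta$. Call these components \emph{chambers}. Consecutive arcs $J_i$ and $J_{i+1}$ belong to different chambers exactly when $\eta$ touches the free arc between them.

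\begin{lemma}\label{lem:rest}
Given $\eta$, the other limit curves are independent multiple SLEs in the chambers, with the patterns induced by $\alpha$.
\end{lemma}

\begin{proof}
Couple so that $\eta_n\to\eta$ almost surely, and fix a realization. It suffices to show that the conditional laws given $\eta_n$ converge to the asserted law, and for this we may pass to subsequences.

\emph{Separating the chambers.} For each free arc between some $J_i$ and $J_{i+1}$ that is touched by $\eta$, choose a touching point $y$. Close a dual path of diameter $o(1)$ from the free arc near $y$ to the outer side of $\eta_n$. The outer side of $\eta_n$ is a free boundary, and $y$ is at positive distance from $J$. By the dual forms of Lemmas~\ref{lem:ann} and~\ref{lem:shield}, this changes the law of the remaining interfaces by $o(1)$ in total variation. The same holds under $\P$, whose density with respect to $\P^\beta$ is a bounded function of the interfaces.

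After this operation the remaining marked points lie in distinct discrete polygons, one for each chamber. Under $\P$ their configurations are independent. The polygon $D_n$ belonging to a chamber $D$ converges to $\varphi^{-1}(D)$, with distinct limiting marked points. By induction, the pattern induced by $\alpha$ has probability bounded below in each of them. So the error remains $o(1)$ after conditioning on these patterns. By induction again, the conditioned interfaces of $D_n$ converge to multiple SLE in the uniformizing coordinate of $D_n$.

\emph{Returning to the original coordinate.} Let $g_n:\D\to\varphi_n(D_n)$ and $g:\D\to D$ be the uniformizing maps, with $g_n\to g$ locally uniformly. They extend continuously to $\overline\D$, since the boundaries are locally connected.

The boundary of $\varphi_n(D_n)$ consists of arcs of the unit circle, the short dual paths, and parts of the outer side of $\eta_n$, in their natural order. As $\eta_n$ converges uniformly, for each $\eps>0$ this boundary has at most $K(\eps)$ disjoint subarcs of diameter greater than $\eps$, for all large $n$.

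Pass to a subsequence along which the diameter of $g_n(E)$ converges for each arc $E\subset\partial\D$ with rational ends. Call $w\in\partial\D$ \emph{bad} if these limits are bounded away from zero over the arcs $E$ that contain $w$ in their interior. The bound $K(\eps)$ shows that there are at most countably many bad points. The marked points are not bad, because $g_n$ extends by reflection near them.

If $w$ is not bad, the length--area estimate gives short crosscuts around $w$, and therefore $g_n(w_n)\to g(w)$ whenever $w_n\to w$ in $\overline\D$. By \eqref{eq:cascade}, each curve of a multiple SLE is absolutely continuous with respect to chordal SLE$(\kappa)$. So almost surely it avoids the bad points. Consequently, if curves $\gamma_n$ converge uniformly to such a curve $\gamma$, then $g_n(\gamma_n)\to g(\gamma)$ uniformly. This proves the lemma.
\end{proof}

\subsection{Identification of the joint law}

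By Lemma~\ref{lem:rest} and (S1) in the chambers, every limit curve other than $l$ is a chordal SLE$(\kappa)$ given all the others. Applying the same argument to a second short link gives this property for $l$ as well. By the uniqueness in (S1), the limit is $\nu_\alpha$. This completes the induction and the proof of Theorem~\ref{thm:main}(i). \qed

\section{Probabilities of the arc configurations}\label{sec:prob}

The second limit in (ii) follows from the first by reweighting. So it suffices to show that, for all $\alpha$ and $\alpha'$,
\begin{equation}\label{eq:ratio}
\P_n[\A=\alpha]\big/\P_n[\A=\alpha']\longrightarrow\PF_\alpha/\PF_{\alpha'} .
\end{equation}

\subsection{Four marked points}

Let $\alpha=\{12,34\}$ and $\alpha^*=\{14,23\}$. The pattern $\alpha^*$ occurs exactly when an open path joins the two wired arcs. For a discrete quadrilateral $Q$ put $\rho(Q)=\P_Q[\A=\alpha^*]/\P_Q[\A=\alpha]$.

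With the two arcs wired together, the odds of an open crossing are $\sqrt q\,\rho(Q)$. Hence $\rho$ increases when edges attached to the wired arcs are opened, and decreases when edges attached to the free arcs are closed. For the self-dual lattice square, with its left and right sides wired, $\rho=1$.

By Section~\ref{sec:cond} we may assume that $\rho(\Omega_n)\to\rho\in(0,\infty)$. Duality inverts both $\rho$ and the ratio $R$ in \eqref{eq:R}. So it is enough to prove $\rho\ge R(\Omega)$. We do so by letting two interfaces draw a square.

Take a small square in $\Omega$ with sides parallel to the axes, and choose coordinates in which it is $[0,1]^2$. Let $T=[\eps,1-\eps]\times[-\eps,1+\eps]$. Choose disjoint simple arcs $\zeta_1,\zeta_3$, starting from $x_1,x_3$ and smooth in the coordinate $\varphi$, as follows.

The arc $\zeta_1$ reaches the lower left corner of $T$ and runs up the left side. It then makes a detour above $T$ to the upper right corner, comes back along the top side, and stops near the upper left corner. Near $T$, the arc $\zeta_3$ is the image of $\zeta_1$ under the half-turn about the centre. Gaps much smaller than $\eps$ are left at the corners. Thus $T$ sees the right sides of the two arcs along its vertical sides, and their left sides along its horizontal sides. The interfaces from $x_1$ and $x_3$ have their open side on the right.

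Let $E$ be the event that, for $i=1,3$, the curve from $x_i$ comes within $r$ of the end of $\zeta_i$ before leaving the closed $r$-neighbourhood of $\zeta_i$. Here distances are measured in $\D$. The event has the form $\{m\le r\}$ for a continuous function $m$ of the curves. So we can take $r$ arbitrarily small such that $E$ is a continuity set for $\nu_\alpha$ and $\nu_{\alpha^*}$. On $E$, stop the two curves at these times and let $Q$ be the slit quadrilateral. If the gaps and $r$ are small, it has two properties.

\smallskip
\noindent(a) In the continuum, $R(Q)\le1+o(1)$ as $\eps\to0$. Indeed, the harmonic measures of the four arcs of $Q$ from the centre are close to those of the sides of $T$, and $R=1$ for a square.

\smallskip
\noindent(b) On the lattice, $\rho(Q)\ge1$. Indeed, both wired arcs of $Q$ cross $[0,1]^2$ from bottom to top, and no free arc enters the part of the square between them. Close the dual paths along the top and bottom of this part, together with all edges of $Q$ outside it. This decreases $\rho$. The result is the self-dual square with additional edges opened next to its wired sides, and for it $\rho\ge1$.
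\smallskip

By (b) and the domain Markov property, $\P_n[E,\A=\alpha^*]\ge\P_n[E,\A=\alpha]$. By part (i) of the theorem,
\[
\rho\,\nu_{\alpha^*}(E)\ge\nu_\alpha(E).
\]

By the uniqueness in (S1), given the stopped curve from $x_1$, what remains of $\nu_\alpha$ is the multiple SLE in the slit domain, and likewise for $\nu_{\alpha^*}$. Apply (S3) and Girsanov's theorem first to the curve from $x_1$ and then to the curve from $x_3$. On $E$, the density of $\nu_{\alpha^*}$ with respect to $\nu_\alpha$ for the stopped curves is $R(Q)/R(\Omega)$. By (a),
\[
\nu_{\alpha^*}(E)\le(1+o(1))\,\nu_\alpha(E)/R(\Omega).
\]
Finally, $\nu_\alpha(E)>0$ by (S4), because each stopped curve is mutually absolutely continuous with the stopped chordal SLE$(\kappa)$. Letting $\eps\to0$ gives $\rho\ge R(\Omega)$. This proves \eqref{eq:ratio} for $N=2$.

\subsection{More marked points}

Let $N\ge3$, and assume \eqref{eq:ratio} for $N-1$. Suppose first that $\alpha$ and $\alpha'$ share a short link $l$, and let $\eta_n$ be the interface starting at one of its ends. Let $\chi\ge0$ be a bounded continuous function of the curve. Take it to be supported on curves that stay close to the boundary arc between the ends of $l$, and to have $\nu_\alpha(\chi)>0$. This is possible by (S2) and (S4).

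On the support of $\chi$ there is a single chamber. By induction and compactness, the ratio
\[
r_n=\P_n[\A=\alpha\mid\eta_n]\big/\P_n[\A=\alpha'\mid\eta_n]
\]
is bounded there. It converges to $(\PF_{\alpha\setminus l}/\PF_{\alpha'\setminus l})(\Omega\setminus\eta)$ whenever $\eta_n\to\eta$. We have
\[
\P_n[\A=\alpha]\;\E_n[\chi\mid\A=\alpha]=\P_n[\A=\alpha']\;\E_n[\chi\,r_n\mid\A=\alpha'].
\]
By (i), the expectation on the left tends to $\nu_\alpha(\chi)$. By (i) and \eqref{eq:cascade}, the one on the right tends to
\[
\nu_{\alpha'}\Big(\chi\,\frac{\PF_{\alpha\setminus l}(\Omega\setminus\eta)}{\PF_{\alpha'\setminus l}(\Omega\setminus\eta)}\Big)=\frac{\PF_\alpha}{\PF_{\alpha'}}\,\nu_\alpha(\chi).
\]
This proves \eqref{eq:ratio} for such a pair.

Every pattern shares a short link with $\{12,34,\dots\}$ or with $\{23,45,\dots\}$. For $N\ge3$, the pattern $\{12,45,36,78,\dots\}$ shares a short link with both. So any two patterns are joined by a chain of such pairs, and \eqref{eq:ratio} holds in general. The proof of Theorem~\ref{thm:main} is complete. \qed

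\section{Comparison with the FK Ising case}

For $q=2$ we have $F(u)=\big(2/(1+\sqrt{1-u})\big)^{1/2}$. Then \eqref{eq:hsle} is the driving process found in \cite{KS-h}, and
\[
R=\Big(\frac{1-\sqrt{1-u}}{1-\sqrt u}\Big)^{1/2}
\]
gives the crossing formula of \cite{CS}. In \cite{KS-h} the crossing probability comes first, from a discrete holomorphic observable, and the conditioned curve is obtained by weighting with it. Here the order is reversed. The conditioned curves determine the crossing probability up to a constant in its odds, and self-duality fixes that constant.

For $q=4$ we have $F\equiv1$. The conditioned interface converges to SLE$(4;2,-2)$, and when the two arcs are wired together the crossing probability tends to $2u/(1+u)$.

Two cases are not covered. We do not allow marked points to merge in the limit. Our arguments also depend on the FKG inequality, so they do not reach $q<1$, where convergence of one interface in smooth domains is announced in \cite{OAI2}.

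\end{document}
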